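\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}

\title{How Many Letters Can Be Skipped in a Supersequence of All Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shortest published sequences containing all permutations of $n$ letters consist of $n$ rounds of the alphabet with some letters skipped. This paper proves that only $O(n\log n/\log\log n)$ letters can be skipped, whatever the order inside the rounds. No construction of this kind can therefore reach the length $n^2-n\log_2 n$ suggested by Newey in 1973. For sequences containing all $k$-permutations of a large alphabet, the corresponding bound holds with no assumption on their form. If permutations only need to appear in the right relative order, skipping changes the leading constant: an explicit sequence of length $(2/9+o(1))k^2$ contains almost all patterns of length $k$. The previous constant was $1/4$.
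\end{abstract}

\noindent
Let $A$ be a set of $n$ letters. A sequence over $A$ is \textit{$k$-complete} if every sequence of $k$ distinct letters occurs in it as a subsequence. An $n$-complete sequence is a \textit{supersequence}. Writing the alphabet $k$ times gives a $k$-complete sequence of length $kn$, and the question, raised by Karp for $k=n$ (see Engen-Vatter [5]), is how much of this length can be saved.

Newey [10] found supersequences of length $n^2-2n+4$, and Savage [12] found $k$-complete sequences of length $k(n-2)+4$. Z\u{a}linescu [14] saved one more letter. Radomirovi\'c [11] raised the saving for supersequences to about $\frac73n$, and Tan [13] to $(\frac52-o(1))n$ by means of skip letters. Newey had also proposed a conjecture under which the optimal length would grow like $n^2-n\log_2n$ (see [5]). The published lower bound, due to Kleitman-Kwiatkowski [7], is $n^2-C_\epsilon n^{7/4+\epsilon}$. It leaves open whether more elaborate skipping could reach or pass Newey's value.

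This paper shows that it cannot. Call a sequence \textit{plain} if no letter is repeated in it. The supersequences built from the lists $T_s$ in [13], which include those of Newey and Radomirovi\'c, are concatenations of $n$ plain sequences. We prove that a supersequence made of $n+r$ plain sequences has length at least
$$n^2-C(r+1)\,\frac{n\log n}{\log\log n},$$
where $C$ is an absolute constant (Theorem 16). If $n\ge Ck\log k/\log\log k$, then \textit{every} $k$-complete sequence has length at least $kn-Ck\log k/\log\log k$ (Theorem 18). Newey's value arises naturally on the way. It is exactly what the greedy argument gives when each time scale is used on its own (Theorem 6), and the improvement comes from chaining many scales.

The last section turns to the version of the problem in which the alphabet is free and only relative order matters. Miller [9] showed that length $(k^2+k)/2$ suffices for all patterns of length $k$. Eriksson-Eriksson-Linusson-W\"astlund [6] showed that $(\frac14+o(1))k^2$ suffices for almost all of them, while counting shows that about $k^2/e^2$ is necessary (Arratia [1]; see also Chroman-Kwan-Singhal [2]). By skipping every second letter of a larger grid, we lower $\frac14$ to $\frac29$ (Theorem 24).

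These results do not determine the optimal length of a supersequence. For $k=n$ the lower bound needs the number of plain pieces to be close to $n$, and no matching construction is given.

\section{Notations and Basic Results}

Following [13], we write $l_\sigma$ for the length of $\sigma$, and $\rho<\sigma$ when $\rho$ is a subsequence of $\sigma$. Juxtaposition denotes concatenation. The logarithm $\log$ has base $2$, and $\ln$ is the natural logarithm. For $K\ge4$ put
$$\lambda(K)=\frac{K\log K}{\log\log K}.$$
The letters $C,C_1$ denote absolute constants.

\medskip\noindent\textbf{Definition 1.} A list $\sigma_1,\dots,\sigma_k$ of sequences over $A$, with $k\le n$, is \textit{forward complete} [13] if $\sigma_1\cdots\sigma_t$ is $t$-complete for every $t\le k$. A letter is \textit{skipped at $t$} if it does not occur in $\sigma_t$.

\medskip
The next lemma is the usual greedy argument for this problem [7]. It is also the moving knife of Dubins-Spanier [4].

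\medskip\noindent\textbf{Lemma 2.} Let $B$ be a nonempty set of letters, each occurring fewer than $|B|$ times in $\sigma$. Then some permutation of $B$ is not a subsequence of $\sigma$.

\begin{proof}
This is clear if some letter of $B$ is absent from $\sigma$, which covers the case $|B|=1$. Otherwise let $a$ be the letter of $B$ whose first occurrence is latest. After that occurrence, every other letter of $B$ occurs fewer than $|B|-1$ times. Start the permutation with $a$ and continue by induction.
\end{proof}

In particular, in a $k$-complete sequence fewer than $k$ letters occur fewer than $k$ times.

\medskip\noindent\textbf{Lemma 3.} If $\rho_i\not<\sigma_i$ for $1\le i\le m$, then $\rho_1\cdots\rho_m\not<\sigma_1\cdots\sigma_m$.

\begin{proof}
In any embedding, $\rho_1$ ends after $\sigma_1$. Then $\rho_2$ starts after $\sigma_1$, so it ends after $\sigma_2$, and so on. There is no room for $\rho_m$.
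\end{proof}

\section{First Level Bound}

In this section $\sigma_1,\dots,\sigma_k$ is a forward complete list of plain sequences. We let $\sigma_0$ be empty, so that every letter is skipped at $0$.

\medskip\noindent\textbf{Lemma 4.} For $0\le u<v\le k$, at most $v-u-1$ letters are skipped twice or more among the times $u,\dots,v$.

\begin{proof}
Suppose that $B$ is a set of $v-u$ such letters. Each occurs fewer than $v-u$ times in $\sigma_u\cdots\sigma_v$, so some permutation $\rho'$ of $B$ is not a subsequence of it. If $u=0$, this contradicts forward completeness. If $u\ge1$, take $u$ further letters. By Lemma 2, some permutation $\rho$ of them is not a subsequence of $\sigma_1\cdots\sigma_{u-1}$. By Lemma 3, $\rho\rho'\not<\sigma_1\cdots\sigma_v$, although $\rho\rho'$ consists of $v$ distinct letters.
\end{proof}

\noindent\textbf{Example 5.} The list $T_1(6)$ of [13] is
$$123456,\quad 12345,\quad 61234,\quad 56123,\quad 45612,\quad 345612.$$
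The letters $6,5,4,3$ are skipped at the times $2,3,4,5$. Lemma 4 holds with equality for $u=0$ and $v\le5$.

\medskip\noindent\textbf{Theorem 6.} A forward complete list of $k$ plain sequences over $n$ letters has total length at least $kn-k\log k$.

\begin{proof}
Let $Z$ be the number of skips at positive times. We must show $Z\le k\log k$.

For $1\le u<k$, let $u+m_a(u)$ be the time of the second skip of $a$ at or after $u$. Put $m_a(u)=\infty$ if there is none. By Lemma 4, the $j$th smallest of the numbers $m_a(u)$ is at least $j+1$, and all finite ones are at most $k-u$. Hence
$$\sum_a\frac1{m_a(u)}\le\sum_{j=2}^{k-u}\frac1j\le\int_{3/2}^{k-u+1/2}\frac{dx}{x}\le\ln\frac{2(k-u+1)}3 .$$
Summing over $u$ gives
\begin{equation}
\sum_a\sum_u\frac1{m_a(u)}\le\ln k!+(k-1)\ln\tfrac23 .
\end{equation}

Now let $a$ be skipped at the times $0=s_0<s_1<\dots<s_N$, where $N\ge1$, and put $\theta_i=s_i-s_{i-1}$. For $i<N$ and $s_{i-1}<u\le s_i$ we have $m_a(u)=s_{i+1}-u$. These values of $u$ contribute at least
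$$\ln\Big(1+\frac{\theta_i}{\theta_{i+1}}\Big)\ge\ln2+\frac12\ln\frac{\theta_i}{\theta_{i+1}} .$$
The last terms telescope, so
$$\sum_u\frac1{m_a(u)}\ge(N-1)\ln2-\frac12\ln\frac k{\theta_1}.$$
By Lemma 4 with $u=0$, at most $k-1$ letters have $N\ge1$, and the $j$th smallest of their values $\theta_1$ is at least $j+1$. So the terms $\ln(k/\theta_1)$ add up to at most $(k-1)\ln k-\ln k!$. Together with (1), this gives
$$Z\ln2\le(k-1)\ln\tfrac43+\tfrac12\ln k!+\tfrac12(k-1)\ln k .$$
Since $\ln k!\le(k+\frac12)\ln k-(k-1)$ and $\ln\frac43<\frac12$, the right side is at most $k\ln k$.
\end{proof}

\section{Higher Level Bound}

Theorem 6 does not use the order of the letters inside each $\sigma_t$. To use it, we regard the stretch between two skips of a letter as a particle travelling through the list. An abstract formulation will also let us handle repeated letters in Section 4.

\medskip\noindent\textbf{Definition 7.} A \textit{particle system} of length $K$ is a finite set of particles. Each particle $p$ has a letter, integers $0\le s_p<e_p\le K$, and a position $y_p(t)$ at every integer time $t$. The position is $-\infty$ for $t\le s_p$, a real number for $s_p<t<e_p$, and $+\infty$ for $t\ge e_p$. The \textit{lifetime} of $p$ is $\{s_p+1,\dots,e_p\}$, and its \textit{duration} is $\theta_p=e_p-s_p$. Particles with the same letter are required to have disjoint lifetimes.

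A \textit{route} from $(t,y)$ to $(t+j,y')$ is a sequence $p_1,\dots,p_j$ of $j\ge1$ particles with distinct letters such that
$$y_{p_1}(t)\le y,\qquad y_{p_{i+1}}(t+i)\le y_{p_i}(t+i)\quad(1\le i<j),\qquad y'\le y_{p_j}(t+j).$$
A \textit{crossing} is a route from some $(t,-\infty)$ to some $(t',+\infty)$.

\medskip
A route rides each particle for one step, and may then change to any particle behind it. Two consecutive routes with no common letter form a route.

\medskip\noindent\textbf{Example 8.} In Example 5, take one particle for each pair of consecutive skips of a letter, and let its position at time $t$ be the place of that letter in $\sigma_t$. The letter $4$ gives a particle with $s_p=0$ and $e_p=4$. Its positions at the times $1,2,3$ are $4,4,5$.

\medskip
For the rest of this section, fix a system of length $K\ge4$ with $N$ particles and no crossing.

\medskip\noindent\textbf{Lemma 9.} Let $T$ and $q$ be positive integers.
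\begin{enumerate}
\item Any $T$ particles with distinct letters that satisfy $y_p(t)\le y$ and $y_p(t+T)\ge y'$ form, in some order, a route from $(t,y)$ to $(t+T,y')$.
\item Fewer than $T$ letters have a particle with $t\le s_p<e_p\le t+T$.
\item At most $3qK$ particles have duration less than $2^q$.
\end{enumerate}

\begin{proof}
For the first part, let $p_i$ be the particle with the largest position at time $t+i$ among those not yet chosen. The second part is the case $y=-\infty$, $y'=+\infty$.

For the third part, consider the particles with $T\le\theta_p<2T$. Their starting times lie in at most $K/T$ intervals $[jT,(j+1)T)$. Those starting in one interval have distinct letters and end by time $(j+3)T$, so there are fewer than $3T$ of them. This gives at most $3K$ particles for each of $T=1,2,\dots,2^{q-1}$.
\end{proof}

The third part already gives $N=O(K\log K)$. To do better, we cross in several stages, using a different time scale for each.

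\medskip\noindent\textbf{Definition 10.} A \textit{scale} is a power of two $T$ with $1\le T\le K$. There is a \textit{link} of scale $T$ from $(t,y)$ to $(t+T,y')$ if $2T$ particles with distinct letters satisfy $y_p(t)\le y$ and $y_p(t+T)\ge y'$. A \textit{chain} is a sequence of links of distinct scales, the first starting at some $(t,-\infty)$ and each later one starting where the previous one ends. The scales may come in any order. We also allow the empty chain, which ends at $(t,-\infty)$ for any $t$.

\medskip\noindent\textbf{Lemma 11.} No chain ends at a point $(t,+\infty)$.

\begin{proof}
Consider the links of a chain in increasing order of scale. For a link of scale $T$, choose $T$ of its $2T$ particles whose letters have not been chosen before. This is possible because the smaller scales have used fewer than $T$ letters in total. By Lemma 9, each link becomes a route, and these routes have no letter in common. A chain ending at $+\infty$ would therefore give a crossing.
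\end{proof}

Let $L_r(t)$ be the largest $y$ such that some chain with at most $r$ links ends at $(t,y)$. The maximum exists because the particles take finitely many positions. We have $L_0(t)=-\infty$, and $L_r(t)<+\infty$ by Lemma 11. For each $r$ and $t$, fix a chain attaining $L_r(t)$, and let $\Theta_r(t)$ be its set of scales. The fact we exploit is that $|\Theta_r(t)|\le r$, so most scales are still free to extend the chain.

Fix $Q=2^q$ with $q\ge1$. For each scale $T$, define
$$X_T=\{p:\ T\le\theta_p<QT\},\qquad Y_{T,r}(t)=\{p\in X_T:\ y_p(t)>L_r(t)\}.$$

\noindent\textbf{Lemma 12.} The set $B=Y_{T,r+1}(t+T)\setminus Y_{T,r}(t)$ is empty unless $|t|<K$. It always has at most $6QT$ members, and it has at most $4T$ members if $T\notin\Theta_r(t)$.

\begin{proof}
Every $p\in B$ has $y_p(t)<+\infty$ and $y_p(t+T)>-\infty$. So its lifetime meets $\{t+1,\dots,t+T\}$, which forces $|t|<K$. This lifetime has at least $T$ elements, so it contains $t+1$ or $t+T$. Hence at most two members of $B$ have the same letter.

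Every $p\in B$ satisfies $t-QT\le s_p<e_p\le t+T+QT$. By Lemma 9, the members of $B$ have fewer than $(2Q+1)T\le3QT$ different letters. Thus $|B|\le6QT$.

Finally, suppose that $T\notin\Theta_r(t)$ and $|B|\ge4T$. Then $B$ contains $2T$ particles with distinct letters. Let $y'$ be the smallest of their positions at time $t+T$, so that $y'>L_{r+1}(t+T)$. They give a link of scale $T$ from $(t,L_r(t))$ to $(t+T,y')$. Appending it to the chain fixed for $L_r(t)$ contradicts the definition of $L_{r+1}(t+T)$.
\end{proof}

\noindent\textbf{Theorem 13.} A particle system of length $K\ge4$ with no crossing has at most $C\lambda(K)$ particles. As $K\to\infty$, one may take $C=40+o(1)$.

\begin{proof}
By Lemma 9 we may assume that $K$ is large. Let $R=\lfloor\log K\rfloor+1$ be the number of scales. Take $q=\lfloor\frac12\log R\rfloor$, so that $Q^2\le R$.

Write $|Y_{T,r}(t)|=E_T(t)+h_{T,r}(t)$. Here $E_T(t)$ counts the particles of $X_T$ at position $+\infty$, and $h_{T,r}(t)$ counts those at a finite position ahead of $L_r(t)$. Define
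$$\Phi_r=\sum_T\frac1T\sum_{t\in\mathbb Z}h_{T,r}(t)\ \ge\ 0 .$$
A particle $p$ has a finite position at fewer than $\theta_p$ times, and it belongs to $X_T$ only if $T>\theta_p/Q$. Summing a geometric series gives $\Phi_0\le2QN$.

With $B$ as in Lemma 12, we have
$$h_{T,r+1}(t+T)-h_{T,r}(t)+E_T(t+T)-E_T(t)\le|B| .$$
Divide by $T$, and sum over all integers $t$ and all scales $T$. Each particle of $X_T$ is counted in $E_T(t+T)-E_T(t)$ for exactly $T$ values of $t$. On the right, fewer than $2K$ values of $t$ contribute. For each of them, every scale contributes at most $4$, except for at most $r$ scales that contribute at most $6Q$. Therefore
$$\Phi_{r+1}-\Phi_r+\sum_T|X_T|\le2K(4R+6Qr).$$
Sum this over $0\le r<2Q$, use $\Phi_{2Q}\ge0$ and $\Phi_0\le2QN$, and divide by $2Q$. The result is
$$\sum_T|X_T|\le N+8KR+12KQ^2\le N+20KR .$$

A particle of duration at least $Q$ lies in exactly $q$ of the sets $X_T$. By Lemma 9, the left side is therefore at least $q(N-3qK)$. Hence
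$$N\le\frac{(20R+3q^2)K}{q-1}=(40+o(1))\lambda(K).\qedhere$$
\end{proof}

\section{Size of Supersequence}

We now translate Theorem 13 back to sequences. The members of the list in the next definition need not be plain.

\medskip\noindent\textbf{Definition 14.} Let $g\ge0$ be an integer and $S$ a set of letters. A list $\sigma_1,\dots,\sigma_K$ has \textit{slack $g$ on $S$} if, for all $0\le u<v\le K$, the sequence $\sigma_{u+1}\cdots\sigma_v$ contains every sequence of at most $v-u-g$ distinct letters of $S$.

\medskip\noindent\textbf{Lemma 15.} Suppose that $\sigma_1,\dots,\sigma_K$ has slack $g$ on $S$, where $K\ge4$ and $|S|\le K$. If $a$ occurs $c_a$ times in the list, then
$$\sum_{a\in S}(K-c_a)\le C_1(g+1)\lambda(K).$$

\begin{proof}
Number the positions of $\sigma_1\cdots\sigma_K$ from $1$, and let $z_t$ be the length of $\sigma_1\cdots\sigma_t$. Put $G=g+1$. For $a\in S$, let $D_a(t)$ be $t$ minus the number of occurrences of $a$ in $\sigma_1\cdots\sigma_t$. It starts at $0$, rises by at most $1$ in each step, and ends at $K-c_a$. For $0\le iG\le K-c_a$, let $t_i$ be the first time at which $D_a$ equals $iG$. Then $t_{i+1}\ge t_i+G$.

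For each consecutive pair $t_i,t_{i+1}$, create a particle $p$ with letter $a$ and
$$s_p=t_i,\qquad e_p=t_{i+1}-g .$$
For $s_p\le t\le e_p$, let $\hat y_p(t)$ be the position of occurrence number $t-iG$ of $a$. We take this to be $0$ if $t-iG=0$, and $+\infty$ if there is no such occurrence. The letter $a$ occurs exactly $s_p-iG$ times up to $z_{s_p}$, and exactly $e_p-iG-1$ times up to $z_{e_p+g}$. So
\begin{equation}
\hat y_p(s_p)\le z_{s_p},\qquad \hat y_p(e_p)>z_{e_p+g},
\end{equation}
and $\hat y_p(t)$ is finite for $t<e_p$. Setting $y_p(t)=\hat y_p(t)$ for $s_p<t<e_p$ defines a particle system of length $K$.

We claim that it has no crossing. Otherwise take a shortest crossing $p_1,\dots,p_j$, starting at time $u$. By minimality, both sides of each inequality $y_{p_{i+1}}(u+i)\le y_{p_i}(u+i)$ are finite. It follows that $s_{p_1}=u$ and $e_{p_j}=u+j$. In particular $u+j+g\le K$.

Since the list has slack $g$, the letters of $p_1,\dots,p_j$ occur at positions
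$$z_u=P_0<P_1<\dots<P_j\le z_{u+j+g}.$$
If $P_{i-1}\ge\hat y_{p_i}(u+i-1)$, then $P_i\ge\hat y_{p_i}(u+i)$, because these two values of $\hat y_{p_i}$ mark consecutive occurrences of the same letter. The hypothesis holds for $i=1$ by (2), and the route inequalities pass it from $i$ to $i+1$. So $P_j\ge\hat y_{p_j}(u+j)>z_{u+j+g}$, a contradiction.

The letter $a$ gives at least $(K-c_a)/G-1$ particles. By Theorem 13, the required sum is at most $G(C\lambda(K)+K)$.
\end{proof}

\noindent\textbf{Theorem 16.} Let $4\le k\le n$ and $r\ge0$. A $k$-complete sequence over $n$ letters that is a concatenation of $k+r$ plain sequences has length at least
$$kn-C(r+1)\,\frac{k\log k}{\log\log k}.$$

\begin{proof}
Let $c_a$ be the number of occurrences of $a$. Put $S=\{a:c_a<k\}$ and $\Delta=\sum_{a\in S}(k-c_a)$. The length is at least $kn-\Delta$, and $|S|<k$ by Lemma 2. If $r>k$, then $\Delta\le k^2\le r\lambda(k)$. So assume $r\le k$, and call the plain pieces $\sigma_1,\dots,\sigma_K$, where $K=k+r$.

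We show that this list has slack $r+2$ on $S$. Suppose that $\rho\not<\sigma_{u+1}\cdots\sigma_v$, where $\rho$ consists of $j\le v-u-r-2$ distinct letters. Since
$$(u+1)+j+(K-v+1)\le k\le n,$$
we can choose disjoint sets of $u+1$ and $K-v+1$ further letters. The pieces are plain, so Lemma 2 gives permutations $\rho_1$ and $\rho_2$ of these sets with
$$\rho_1\not<\sigma_1\cdots\sigma_u,\qquad\rho_2\not<\sigma_{v+1}\cdots\sigma_K .$$
By Lemma 3, $\rho_1\rho\rho_2$ is not a subsequence of the whole sequence. This contradicts $k$-completeness.

Lemma 15 now gives $\Delta\le C_1(r+3)\lambda(K)$, and $k\le K\le2k$.
\end{proof}

\noindent\textbf{Corollary 17.} A supersequence over $n$ letters made of $n+o(\log\log n)$ plain sequences has length at least $n^2-o(n\log n)$. In particular, no supersequence $x\sigma_1x\sigma_2\cdots x\sigma_{n-1}x$, built as in [13, Theorem 4] from plain sequences, has length $n^2-\Omega(n\log n)$.

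\begin{proof}
Apply Theorem 16 with $k=n$. For the second statement, use the $n$ plain pieces $x\sigma_1,\dots,x\sigma_{n-1},x$.
\end{proof}

Over a large alphabet the assumption on the pieces can be dropped, because the frequent letters divide the sequence into rounds for us.

\medskip\noindent\textbf{Theorem 18.} There is a constant $C$ such that, for $k\ge4$ and $n\ge C\lambda(k)$, every $k$-complete sequence over $n$ letters has length at least
$$kn-C\,\frac{k\log k}{\log\log k}.$$

\begin{proof}
Let $\sigma$ be $k$-complete, and define $c_a$, $S$ and $\Delta$ as in the previous proof. Let $F$ consist of the $3k$ least frequent letters outside $S$, and let $k+r$ be the largest value of $c_a$ on $F$. Then $r\ge0$ and
\begin{equation}
l_\sigma\ge kn-\Delta+r(n-4k).
\end{equation}

For $1\le t\le k$, look at the positions of the $t$th occurrences of the letters of $F$, and let $z_t$ be the $k$th largest of them. Put $z_0=0$. Let $\sigma_t$ be the part of $\sigma$ at the positions $z_{t-1}+1,\dots,z_t$. By the choice of $z_t$, at least $k$ letters of $F$ occur at most $t$ times up to $z_t$. Also, at least $2k$ letters of $F$ occur at most $k+r-t$ times after $z_t$.

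The list $\sigma_1,\dots,\sigma_k$ has slack $r+2$ on $S$. Indeed, suppose that $\rho\not<\sigma_{u+1}\cdots\sigma_v$, where $\rho$ consists of $j\le v-u-r-2$ distinct letters of $S$. By Lemma 2, some sequence $\rho_1$ of $u+1$ distinct letters of $F$ does not occur in the first $z_u$ positions. Likewise, some sequence $\rho_2$ of $k+r-v+1$ other distinct letters of $F$ does not occur after $z_v$. Then $\rho_1\rho\rho_2$ consists of at most $k$ distinct letters, and by Lemma 3 it is not a subsequence of $\sigma$. This is a contradiction.

Each letter $a$ occurs at most $c_a$ times in the list, so Lemma 15 gives $\Delta\le C_1(r+3)\lambda(k)$. If $C\ge C_1+4$, then $n-4k\ge C_1\lambda(k)$, and (3) yields $l_\sigma\ge kn-3C_1\lambda(k)$.
\end{proof}

\section{Skip Letters for Patterns}

A sequence of integers \textit{contains the pattern} $\tau$, where $\tau$ is a permutation of $\{1,\dots,k\}$, if it has a subsequence in the same relative order as $\tau$. The counterpart of writing the alphabet repeatedly is a tilted grid [1, 6]. A typical pattern fits into a grid of side about $k/2$, which gives the constant $\frac14$. We skip half of the grid, as is also done in the construction of Miller [9], and show that for a typical pattern the side only has to grow to about $2k/3$.

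\medskip\noindent\textbf{Definition 19.} List the pairs $(a,b)$ with $0\le a,b\le M$ and $a+b$ even in lexicographic order, and replace each by the integer $(M+1)b+a$. The resulting sequence is $\gamma_M$. Its elements are distinct, and its length is $\lceil(M+1)^2/2\rceil$.

\medskip\noindent\textbf{Example 20.} We have $\gamma_3=\langle0,8,5,13,2,10,7,15\rangle$. The letters $4,12,1,9,6,14,3,11$ of the full grid are skipped.

\medskip
For a pattern $\tau$ and $1\le i,v<k$, put $\delta_i=1$ if $\tau(i+1)\le\tau(i)+1$, and $\delta'_v=1$ if $\tau^{-1}(v+1)<\tau^{-1}(v)$. In the other cases put $\delta_i=0$ and $\delta'_v=0$.

\medskip\noindent\textbf{Lemma 21.} Let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be integers in $[0,M]$ with $a_{i+1}\ge a_i+\delta_i$ and $b_{v+1}\ge b_v+\delta'_v$. If every $a_i+b_{\tau(i)}$ is even, then $\gamma_M$ contains $\tau$.

\begin{proof}
Use the pair $(a_i,b_{\tau(i)})$ for position $i$. Suppose that $i<j$ and $a_i=a_j$. Then $\tau$ increases by at least $2$ at each step from $i$ to $j$, so the value $\tau(i)+1$ is taken outside $[i,j]$. Hence $\tau^{-1}$ is not increasing on $[\tau(i),\tau(j)]$, and $b_{\tau(i)}<b_{\tau(j)}$. This shows that the pairs are in strictly increasing lexicographic order.

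Now let $\tau(i)<\tau(j)$, so that $b_{\tau(i)}\le b_{\tau(j)}$. If equality holds, then $\tau^{-1}$ is increasing on $[\tau(i),\tau(j)]$. So $i<j$, and $a_i<a_j$ by the previous paragraph. In both cases the element chosen for $i$ is smaller than the one chosen for $j$.
\end{proof}

It remains to meet the parity condition with few extra steps. Let $G_\tau$ be the multigraph on $\{1,\dots,k\}$ with \textit{horizontal} edges $\{i,i+1\}$ and \textit{vertical} edges $\{\tau^{-1}(v),\tau^{-1}(v+1)\}$. Fix a positive integer $D$. A vertex is \textit{good} if the vertices within distance $D+1$ of it induce a tree, and those within distance $D$ have degree $4$.

\medskip\noindent\textbf{Lemma 22.} With probability tending to $1$, a uniformly random pattern $\tau$ has all but $\sqrt k$ of its vertices good, and both $\sum\delta_i$ and $\sum\delta'_v$ are at most $k/2+k^{2/3}$.

\begin{proof}
Explore the neighbourhood of a vertex $i$, beginning by revealing $\tau(i)$. A horizontal step determines the position of the next vertex, and we reveal its value. A vertical step determines its value, and we reveal its position. Only $O_D(1)$ coordinates are revealed, and each is conditionally uniform on all but $O_D(1)$ possibilities. So with probability $1-O_D(1/k)$, each differs by more than $2D+4$ from $1$, from $k$, and from all earlier coordinates of the same kind. In that case $i$ is good, unless $i$ itself is within $2D+4$ of $1$ or $k$. The expected number of vertices that are not good is thus $O_D(1)$.

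The numbers of descents of $\tau$ and of $\tau^{-1}$ have mean $(k-1)/2$ and variance $O(k)$. The expected number of $i$ with $\tau(i+1)=\tau(i)+1$ is less than $1$. The lemma follows from the inequalities of Markov and Chebyshev.
\end{proof}

Give each edge a sign $\pm1$. An assignment $x\in\{\pm1\}^k$ \textit{violates} the edge $\{i,j\}$ if $x_ix_j$ differs from its sign. The next lemma is a signed form of the Gaussian wave method for cuts in locally tree-like graphs; see Cs\'oka-Gerencs\'er-Harangi-Vir\'ag [3] and Lyons [8]. Put
$$p_D=\frac1\pi\arccos\frac{2\sqrt3\,D}{4D+3},$$
and note that $p_D\to\frac16$ as $D\to\infty$.

\medskip\noindent\textbf{Lemma 23.} Let $k$ be large in terms of $D$, and suppose that all but $\sqrt k$ vertices of $G_\tau$ are good. For any edge signs, some assignment violates at most $p_Dk+k^{2/3}$ horizontal edges and at most $p_Dk+k^{2/3}$ vertical edges.

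\begin{proof}
Let $\xi_1,\dots,\xi_k$ be independent standard normal variables. For a good vertex $i$, set
$$W_i=\sum_{j:\,d(i,j)\le D}\operatorname{sgn}(i,j)\,3^{-d(i,j)/2}\,\xi_j ,$$
where $d$ is the distance in $G_\tau$ and $\operatorname{sgn}(i,j)$ is the product of the signs on the shortest path. For the other vertices set $W_i=\xi_i$. Let $x_i$ be the sign of $W_i$.

For a good vertex, $W_i$ has variance $1+4D/3$. Consider an edge $\{i,j\}$ with both ends good. For each $0\le d<D$, there are $3^d$ vertices at distance $d$ from $i$ and $d+1$ from $j$, and as many with the roles exchanged. Each contributes $3^{-d-1/2}\operatorname{sgn}(i,j)$ to the covariance of $W_i$ and $W_j$. So the correlation of $W_i$ and $\operatorname{sgn}(i,j)W_j$ is
$$\frac{2D/\sqrt3}{1+4D/3}=\frac{2\sqrt3\,D}{4D+3}.$$
Two centred jointly normal variables with correlation $\kappa$ have opposite signs with probability $\arccos(\kappa)/\pi$. The edge is therefore violated with probability $p_D$.

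At most $4\sqrt k$ edges have an end that is not good. The event that an edge is violated is independent of the corresponding event for all but $O_D(1)$ other edges. So each of the two counts has mean at most $p_Dk+4\sqrt k$ and variance $O_D(k)$. By Chebyshev's inequality, both bounds hold with probability tending to $1$.
\end{proof}

\noindent\textbf{Theorem 24.} For every $\epsilon>0$, the sequence $\gamma_M$ with $M=\lceil(\frac23+\epsilon)k\rceil$ contains all but $o(k!)$ of the patterns of length $k$. Hence there is a permutation of length $(\frac29+o(1))k^2$ containing almost all patterns of length $k$.

\begin{proof}
Choose $D$ with $p_D<\frac16+\frac\epsilon2$, and let $\tau$ satisfy the conclusion of Lemma 22. Put
$$\alpha_i=\sum_{h<i}\delta_h,\qquad\beta_v=\sum_{h<v}\delta'_h,\qquad\eta_i=(-1)^{\alpha_i+\beta_{\tau(i)}}.$$
Give every horizontal edge the sign $+1$, and every vertical edge $\{i,j\}$ the sign $\eta_i\eta_j$. Take $x$ from Lemma 23.

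Choose $u_1\in\{0,1\}$ with $(-1)^{u_1}=x_1$. Let $u_{i+1}=u_i+1$ if the $i$th horizontal edge is violated, and $u_{i+1}=u_i$ otherwise. Then $(-1)^{u_i}=x_i$ for all $i$. In the same way, start from a suitable $w_1\in\{0,1\}$ and add $1$ at each violated vertical edge. This gives a nondecreasing sequence with $(-1)^{w_{\tau(i)}}=x_i\eta_i$ for all $i$.

Set $a_i=\alpha_i+u_i$ and $b_v=\beta_v+w_v$. These satisfy the step conditions of Lemma 21, and
$$(-1)^{a_i+b_{\tau(i)}}=\eta_i\cdot x_i\cdot x_i\eta_i=1 .$$
Both $a_k$ and $b_k$ are at most $(\frac12+p_D)k+2k^{2/3}+1$, which is at most $M$ for large $k$. So $\gamma_M$ contains $\tau$. Its length is $(\frac12+o(1))(\frac23+\epsilon)^2k^2$, and letting $\epsilon$ tend to $0$ slowly gives the second statement.
\end{proof}

\end{document}
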